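\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Kd}{Kdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}
\title{Multiplicity for Noetherian PI algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Gelfand--Kirillov dimension $d$ of an affine Noetherian PI algebra is an integer. Such an algebra need not have a Noetherian associated graded ring, so the usual construction of a multiplicity is not available. We show that in characteristic zero the multiplicity nevertheless exists as a limit: for every finite dimensional generating subspace $V$ containing $1$, the sequence $\dim V^n/n^d$ converges to a positive number. The same holds for all finitely generated modules. The limit can be irrational, and the assumption on the characteristic cannot be removed.
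\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the asymptotic growth of Noetherian algebras which satisfy a polynomial identity (PI). We begin with the definitions.
\par Let $k$ be a field and let $A$ be an affine, that is finitely generated, $k$-algebra. Noetherian will mean left and right Noetherian. A \emph{frame} of $A$ is a finite dimensional subspace $V$ which contains $1$ and generates $A$. Let $M\neq 0$ be a left $A$-module generated by a finite dimensional subspace $M_0$. Its Gelfand--Kirillov dimension is
$$\GK M=\limsup_{n}\frac{\log\dim_k V^nM_0}{\log n}.$$
When this is an integer $d$, the \emph{multiplicity of $M$ with respect to $V$} is
$$e_V(M):=\limsup_{n}\frac{d!}{n^d}\dim_k V^nM_0 .$$
It does not depend on $M_0$. If $\mathrm{gr}_VA=\bigoplus V^n/V^{n-1}$ is commutative, then $\dim_kV^nM_0$ is eventually a polynomial and the limsup is a limit. Pansu's theorem \cite{Pa} says that it is also a limit when $M=A$ is the group algebra of a nilpotent group and $V$ is spanned by a symmetric generating set.
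\par For affine Noetherian PI algebras, Lorenz and Small \cite{LS} proved that the Gelfand--Kirillov dimension is an integer. These algebras embed in matrix algebras over commutative rings \cite{An}, and integrality holds for all affine algebras with such an embedding, see \cite{BBL}. These theorems determine the exponent of growth. On the leading coefficient, the closest earlier result is due to Lorenz:
\begin{theorem*}[\cite{Lo}]
Let $A$ be an affine PI algebra and let $V$ be a frame such that $\mathrm{gr}_VA$ is Noetherian. Then $\sum_n(\dim_kV^nM_0)t^n$ is a rational function. In particular $e_V(M)$ is a limit and is a rational number.
\end{theorem*}
Lorenz asked \cite[p.~436]{Lo} whether every affine Noetherian PI algebra has such a frame. Stafford and Zhang \cite{SZ} found examples which have no finite dimensional filtration at all with a Noetherian associated graded ring. Their examples leave the problem of whether the multiplicity still exists as a limit. As far as we know this has remained open, and for arbitrary frames it has been open even for algebras which are finite over their centers. We solve the problem as follows.
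\begin{theorem*}[Theorem \ref{main}]
Suppose that $k$ has characteristic zero, $A$ is an affine Noetherian PI $k$-algebra, $V$ is any frame of $A$ and $M\neq0$ is a left $A$-module generated by a finite dimensional subspace $M_0$. Let $d=\GK M$. Then
$$e_V(M)=\lim_{n\to\infty}\frac{d!}{n^d}\dim_kV^nM_0$$
exists as a limit, and $0<e_V(M)<\infty$.
\end{theorem*}
The proof reduces the theorem to a statement about sums of graded linear series with vector coefficients (Theorem \ref{sums}). Such sums are not multiplicative, so the theory of Newton--Okounkov bodies does not apply to them directly. We combine it with reduction modulo primes.
\par The other conclusions of Lorenz's theorem fail for general frames. In Proposition \ref{irrational} we give a complex algebra, finite over its center, and a frame for which the multiplicity is irrational and the Hilbert series is not a rational function. Proposition \ref{charp} shows that the limit need not exist in positive characteristic.

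\section{Limits for modules over a Noetherian PI algebra}
In this section $k$ has characteristic zero and $\dim$ means $\dim_k$. A \emph{small subspace} is a finite dimensional $k$-subspace. The product of two subspaces is the $k$-span of the products of their elements.
\par Let $K$ be a finitely generated extension field of $k$ of transcendence degree $d\geq1$. A \emph{filtration in $K$} is an increasing sequence $L=(L_n)_{n\geq0}$ of small subspaces of $K$ such that $L_0=k$, $L_mL_n\subset L_{m+n}$, and $L_n\subset W^n$ for all $n$ and some fixed small subspace $W$. Let $k(L)$ be the fraction field of the ring $\bigcup L_n$. We call $L$ \emph{birational} if $k(L)=K$, and \emph{negligible} if $k(L)$ has transcendence degree less than $d$.
\par We quote two groups of known results. In the second, $\Kd$ denotes Krull dimension.

\begin{theorem}[\cite{KK}; see also \cite{LM}]\label{okounkov}
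Suppose that $k$ is algebraically closed.
\begin{itemize}
\item[(i)] If $L$ is a filtration in $K$ and $k(L)$ has transcendence degree $r$, then $\dim L_n/n^r$ converges to a positive real number.
\item[(ii)] Let $\nu\colon K^*\to\mathbb{Z}^d$ be a valuation over $k$ with residue field $k$. Let $H\subset K$ be a small subspace such that $\nu(H\setminus0)$ contains $0$ and the standard basis vectors. Then the closure $\Delta$ of $\bigcup_{e\geq1}\frac1e\nu(H^e\setminus0)$ is a compact convex set, and $\dim H^e/e^d$ converges to $\mathrm{vol}(\Delta)>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{rings}
Let $A$ be an affine PI algebra.
\begin{itemize}
\item[(i)] \textup{(\cite[Chapters 6 and 13]{MR})} If $A$ is prime, its quotient ring is a finite dimensional central simple algebra over the fraction field of the center of $A$. This field is finitely generated over $k$. If $A$ is also Noetherian, its transcendence degree is $\Kd A$.
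\end{itemize}
Suppose further that $A$ is Noetherian and $M$ is a finitely generated left $A$-module.
\begin{itemize}
\item[(ii)] \textup{(Cauchon; see \cite[Chapter 9]{GW})} The module $A/\mathrm{ann}(M)$ embeds in a finite direct sum of copies of $M$.
\item[(iii)] \textup{(Jategaonkar \cite{Ja})} If $M'$ is an essential submodule of $M$, then $\Kd M'=\Kd M$.
\item[(iv)] \textup{(Gordon \cite{Go})} If all nonzero left ideals of $A$ have the same Krull dimension, then $A$ has a two-sided Artinian classical quotient ring.
\end{itemize}
\end{theorem}

From here to the end of the proof of Proposition \ref{structure}, we assume that $k$ is algebraically closed.

\begin{lemma}\label{thick}
Suppose that $L$ is a birational or negligible filtration in $K$ and $H\subset K$ is a small subspace containing $1$. Then $\dim HL_n=\dim L_n+o(n^d)$.
\end{lemma}
\begin{proof}
If $L$ is negligible, both dimensions are $O(n^{d-1})$. If $L$ is birational, there are $z\in K^*$ and $c$ with $zH\subset L_c$. Then $\dim L_n\leq\dim HL_n\leq\dim L_{n+c}$, and we apply Theorem \ref{okounkov}(i).
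\end{proof}

\begin{theorem}\label{sums}
Suppose that $L^1,\ldots,L^a$ are birational filtrations in $K$ and that $u_1,\ldots,u_a\in K^b$. Then
$$\lim_{n\to\infty}\frac{\dim\left(L^1_nu_1+\cdots+L^a_nu_a\right)}{n^d}$$
exists and is finite.
\end{theorem}
We prepare the proof with three lemmas. Put
$$h(n)=\dim\sum_\alpha L^\alpha_nu_\alpha,\qquad g(n)=\sum_\alpha\dim L_n^\alpha .$$
By Theorem \ref{okounkov}(i), $g(n)/n^d$ converges. Regard $K^b\otimes_kK$ as a $K$-vector space through the \emph{first} factor, and define
$$\rho(n)=\dim_K\mathrm{span}_K\left\{u_\alpha\otimes f\mid 1\leq\alpha\leq a,\ f\in L^\alpha_n\right\}\leq g(n).$$
Thus $\rho(n)$ is the dimension that we would get if the entries of the $u_\alpha$ were constants. The comparison of $h$ with $\rho$ is similar in spirit to the use of natural extensions of rank functions in \cite{JZ}.

\begin{lemma}\label{upper}
We have $\limsup h(n)/n^d\leq\limsup\rho(n)/n^d$.
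\end{lemma}
\begin{proof}
Let $H$ be the span of $1$ and the entries of the $u_\alpha$, and let $N_e=\dim H^e$. Since $N_e$ is eventually a polynomial, $N_{e+1}/N_e\to1$. Fix $e$ and consider the $k$-linear map
$$\Phi_n\colon\bigoplus_\alpha H^e\otimes_kL_n^\alpha\longrightarrow K^b\otimes_kK,\qquad (F_\alpha)\longmapsto\sum_\alpha(u_\alpha\otimes1)F_\alpha .$$
A $k$-basis of the second factor gives coordinates on the $K$-vector space $K^b\otimes_kK$. All coordinates of a vector in the image of $\Phi_n$ lie in $H^{e+1}$. The image is contained in a $K$-subspace of dimension $\rho(n)$, and this subspace projects injectively to some set of $\rho(n)$ coordinates. Hence
\begin{equation}\label{kerlow}
\dim\ker\Phi_n\geq N_e\,g(n)-N_{e+1}\,\rho(n).
\end{equation}
\par Let $\fm$ be the kernel of the multiplication map $K\otimes_kK\to K$. The ring $K\otimes_kK$ is a Noetherian domain, so $\bigcap_j\fm^j=0$. Therefore $H^e\otimes_kK$ has a basis $\theta_1,\ldots,\theta_{N_e}$ over $1\otimes K$ with the following properties: $\theta_i\in\fm^{j_i}$ where $j_1\leq j_2\leq\cdots$, and for each $j$ the $\theta_i$ with $j_i=j$ are $K$-linearly independent in $\fm^j/\fm^{j+1}$. Choose a small subspace $H'\subset K$ containing $1$ with $H^e\otimes1\subset\sum_i\theta_i(1\otimes H')$. It does not depend on $n$. For $(F_\alpha)\in\ker\Phi_n$ we can write uniquely
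$$F_\alpha=\sum_i\theta_i(1\otimes F_{\alpha,i}),\qquad F_{\alpha,i}\in H'L_n^\alpha .$$
Suppose that $F_{\alpha,i'}=0$ for all $\alpha$ and all $i'<i$. We reduce the equation $\Phi_n((F_\alpha))=0$ modulo $\fm^{j_i+1}$. Since $u\otimes1\equiv1\otimes u$ modulo $\fm$ for $u\in K$, the coefficient of $\theta_i$ gives $\sum_\alpha F_{\alpha,i}u_\alpha=0$.
\par So $\ker\Phi_n$ has a filtration with $N_e$ factors, each of which embeds in the kernel of the map $\bigoplus_\alpha H'L_n^\alpha\to K^b$ given by the $u_\alpha$. The image of this map has dimension at least $h(n)$. By Lemma \ref{thick},
$$\dim\ker\Phi_n\leq N_e\left(g(n)-h(n)+o(n^d)\right).$$
Together with (\ref{kerlow}) this gives $h(n)\leq(N_{e+1}/N_e)\rho(n)+o(n^d)$. Let $n\to\infty$ and then $e\to\infty$.
\end{proof}

For a nonzero power series $f$ in $x_1,\ldots,x_d$ over any field, let $\nu(f)\in\mathbb{N}^d$ be the least exponent occurring in $f$ for the graded lexicographic order. We call the corresponding coefficient the leading coefficient. Series with distinct values of $\nu$ are linearly independent, and every finite dimensional space of series has a basis with distinct values and leading coefficients $1$. The next lemma is a linear form of the quasi-tiling argument of \cite{OW}.

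\begin{lemma}\label{tile}
Suppose that $S$ is a ring with fraction field $K$ such that $k[x_1,\ldots,x_d]\subset S\subset k[[x_1,\ldots,x_d]]$. Let $H\subset S$ be a small subspace containing $1,x_1,\ldots,x_d$, and let $0<\varepsilon<1$. Then there exist a positive integer $q$ and small subspaces $T_0\subset T\subset S$ such that
$$HT_0\subset T,\qquad\nu(T\setminus0)\subset[0,q)^d,\qquad\dim T_0\geq(1-\varepsilon)q^d .$$
\end{lemma}
\begin{proof}
The function $\nu$ extends to a valuation of $K$ with residue field $k$. Let $\Delta$ be the convex body of Theorem \ref{okounkov}(ii); it contains $0$. By the Vitali covering theorem there are finitely many pairwise disjoint sets $a_j+\lambda_j\Delta\subset(0,1)^d$, with $\lambda_j>0$, whose total volume exceeds $1-\varepsilon$. Put $e_j=\lfloor q\lambda_j\rfloor$ and $b_j=\lfloor qa_j\rfloor\in\mathbb{N}^d$, and let
$$T_0=\sum_jx^{b_j}H^{e_j},\qquad T=\sum_jx^{b_j}H^{e_j+1}.$$
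The values of $\nu$ on $x^{b_j}H^{e_j+1}$ lie in $b_j+(e_j+1)\Delta$, which is within a bounded distance of $q(a_j+\lambda_j\Delta)$. For large $q$ these sets are pairwise disjoint and lie in $[0,q)^d$. So both sums are direct and $\nu(T\setminus0)\subset[0,q)^d$. Finally $\dim T_0/q^d$ tends to $\sum_j\lambda_j^d\,\mathrm{vol}(\Delta)>1-\varepsilon$.
\end{proof}

The proof of the following lemma compares ordinary $p$-th powers in characteristic zero with Frobenius powers modulo $p$. Such comparisons are familiar from Hilbert--Kunz theory, see \cite{BLM}.

\begin{lemma}\label{lower}
We have $\liminf h(n)/n^d\geq\limsup\rho(n)/n^d$.
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_d$ be a transcendence basis of $K$. Since the $L^\alpha$ are birational, there are $z_\alpha\in K^*$ and $c\geq1$ such that
\begin{equation}\label{denominator}
z_\alpha x^\beta\in L_c^\alpha\quad\text{for all $\alpha$ and all }\beta\in\{0,1\}^d .
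\end{equation}
This condition is preserved when constants are added to the $x_i$. Fix $m\geq1$ and $0<\varepsilon<1$. The subspace $\bigoplus z_\alpha L_m^\alpha$ of $\bigoplus L_{m+c}^\alpha$ has codimension $g(m+c)-g(m)$. So we can choose elements $f_i\in z_{\alpha(i)}L_m^{\alpha(i)}$, $1\leq i\leq r$, such that the vectors $u_{\alpha(i)}\otimes f_i$ are $K$-linearly independent and
\begin{equation}\label{rank}
r\geq\rho(m+c)-\left(g(m+c)-g(m)\right).
\end{equation}
\par Let $S$ be an affine $k$-algebra with fraction field $K$ which contains the $x_j$, the $f_i$ and the entries of the $u_\alpha$. Choose a closed point of $\mathrm{Spec}\,S$ at which $S$ is \'etale over $k[x]$. After adding constants to the $x_j$ so that they vanish at this point, completion gives an embedding $S\subset k[[x]]$. By the formal implicit function theorem, the Taylor coefficients of any finite set of elements of $S$ lie in a finitely generated subring of $k$.
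\par Write $f_i=\sum_\gamma f_{i\gamma}x^\gamma$. The independence of the $u_{\alpha(i)}\otimes f_i$ means that the matrix whose $i$-th column is $(f_{i\gamma}u_{\alpha(i)})_{\gamma\in\mathbb{N}^d}$ has rank $r$ over $K$. Let $\delta\in S$ be a nonzero $r\times r$ minor of this matrix.
\par Apply Lemma \ref{tile} to the span $H$ of $1$, the $x_j$ and the entries of the $u_\alpha$. Choose bases $\{t_j\}$ of $T$ and $\{t'_s\}$ of $T_0$, each with distinct values of $\nu$ and leading coefficients $1$. Let $R\subset k$ be a finitely generated ring which contains
\begin{itemize}
\item[(a)] the Taylor coefficients of the $f_i$, $t_j$, $t'_s$ and of the entries of the $u_\alpha$;
\item[(b)] the coordinates, in the basis $\{t_j\}$, of the entries of the vectors $t'_su_\alpha$;
\item[(c)] the inverse of the leading coefficient of $\delta$.
\end{itemize}
Let $\mathcal{P}$ be the set of primes $p>q$ for which there is a ring homomorphism $R\to\mathbb{F}_p$. By the Nullstellensatz $R$ maps to a number field, and all but finitely many degree one primes of this field give elements of $\mathcal{P}$. By the prime ideal theorem, $\mathcal{P}$ is infinite and the ratio of its consecutive elements tends to $1$.
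\par Let $p\in\mathcal{P}$ and let $\Lambda=\{q\beta\mid\beta\in\mathbb{N}^d,\ \beta_j<\lfloor p/q\rfloor\text{ for all }j\}$. We claim that the vectors
\begin{equation}\label{vectors}
x^\lambda\,t'_s\,f_i^p\,u_{\alpha(i)}\qquad(\lambda\in\Lambda,\ 1\leq s\leq\dim T_0,\ 1\leq i\leq r)
\end{equation}
are linearly independent over $k$. Their Taylor coefficients lie in $R$, so it is enough to show that their images in $\mathbb{F}_p[[x]]^b$ are independent over $\mathbb{F}_p$. We denote images by bars. Suppose that
$$\sum_ig_i\,\bar f_i^{\,p}\,\bar u_{\alpha(i)}=0,$$
where each $g_i$ is an $\mathbb{F}_p$-linear combination of the $x^\lambda\bar t'_s$. By (b), we can write $g_i\bar u_{\alpha(i)}=\sum_{\lambda,j}x^\lambda\bar t_j\,v_{i\lambda j}$ with $v_{i\lambda j}\in\mathbb{F}_p^b$. The values $\nu(x^\lambda\bar t_j)=\lambda+\nu(t_j)$ are distinct points of $[0,p)^d$. So the $x^\lambda\bar t_j$ are linearly independent over $\mathbb{F}_p[[x_1^p,\ldots,x_d^p]]$. Since
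$$\bar f_i^{\,p}=\sum_\gamma\bar f_{i\gamma}x^{p\gamma},$$
it follows that $\sum_i\bar f_{i\gamma}v_{i\lambda j}=0$ for all $\gamma$, $\lambda$ and $j$. Hence $\sum_ig_i\bar f_{i\gamma}\bar u_{\alpha(i)}=0$ for all $\gamma$. By (c), $\bar\delta$ is a nonzero element of the domain $\mathbb{F}_p[[x]]$, so every $g_i$ is zero. The $x^\lambda\bar t'_s$ also have distinct values of $\nu$, and the claim follows.
\par Each $\lambda\in\Lambda$ is a sum of $p$ elements of $\{0,1\}^d$. So (\ref{denominator}) shows that $x^\lambda f_i^p\in L^{\alpha(i)}_{p(m+c)}$, and the vectors (\ref{vectors}) lie in $\sum_\alpha(k+T_0)L^\alpha_{p(m+c)}u_\alpha$. The space $T_0$ does not depend on $p$. By Lemma \ref{thick},
$$h(p(m+c))\geq r(1-\varepsilon)(p-q)^d-o(p^d)\qquad(p\in\mathcal{P},\ p\to\infty).$$
As $h$ is nondecreasing and consecutive elements of $\mathcal{P}$ have ratio tending to $1$, we get
$$\liminf_n\frac{h(n)}{n^d}\geq\frac{(1-\varepsilon)r}{(m+c)^d}.$$
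Now use (\ref{rank}), let $\varepsilon\to0$ and take the limsup over $m$, noting that $g(m+c)-g(m)=o(m^d)$.
\end{proof}
Lemmas \ref{upper} and \ref{lower} together prove Theorem \ref{sums}.
\par We next turn to spaces of matrices. Let $F$ and $G$ be increasing sequences of small subspaces of a finite dimensional $K$-algebra. Write $F\preceq G$ if there are a small subspace $H\subset K$ and an integer $c\geq0$ such that $F_n\subset HG_{n+c}$ for all $n$. Write $F\sim G$ if $F\preceq G\preceq F$. Define
$$(F*G)_n=\sum_{i+j=n}F_iG_j .$$
Since $K$ is central, $\preceq$ is compatible with sums and with $*$. We identify a small subspace with a constant sequence. For a small subspace $V$ containing $1$ we write $V^\bullet=(V^n)_{n\geq0}$. Then $V^\bullet*V^\bullet=V^\bullet$, and $D\preceq V^\bullet$ for every small subspace $D$ of the $K$-algebra generated by $V$.
\par The use of an alternating function to absorb traces in the next proof goes back to Razmyslov \cite{Ra}.

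\begin{proposition}\label{structure}
Suppose that $B$ is a finite dimensional $K$-algebra whose quotient by its radical is a product of matrix algebras over $K$. Let $V$ be a small subspace which contains $1$ and generates $B$ as a $K$-algebra. Then there are elements $b_1,\ldots,b_a\in B$ and filtrations $L^1,\ldots,L^a$ in $K$, each birational or negligible, such that
$$V^\bullet\sim L^1b_1+\cdots+L^ab_a .$$
\end{proposition}
\begin{proof}
First let $B=M_r(K)$, and let $E$ be the $k$-span of the matrix units. Let $C_n$ be the span of $1$ and of all products $\tr(w_1)\cdots\tr(w_j)$ with $w_i\in V^{n_i}$ and $\sum n_i\leq n$. Then $C$ is a filtration in $K$. We show that $V^\bullet\sim CE$.
\par Choose a $K$-basis $\{v_j\}$ of $B$ inside some $V^c$, and let $\{v_j^*\}$ be the dual basis for the trace form. The formula $w=\sum_j\tr(wv_j)v_j^*$ gives $V^\bullet\preceq CE$. For the converse, let $\det\colon B^{r^2}\to K$ be the determinant with respect to the basis of matrix units. Let $\Theta_n$ be the span of the elements $\det(w_1,\ldots,w_{r^2})$ with $w_i\in V^{n_i}$ and $\sum n_i\leq n$. Left multiplication by $w$ on $B$ has trace $r\tr(w)$, so
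$$r\tr(w)\det(w_1,\ldots,w_{r^2})=\sum_i\det(w_1,\ldots,ww_i,\ldots,w_{r^2}).$$
Thus $C_m\Theta_n\subset\Theta_{m+n}$. Since $\Theta_n\neq0$ for some $n$, we get $C\preceq\Theta$. The determinant is a signed sum of products which take one entry from each $w_i$, and any entry of $w$, viewed as a scalar matrix, lies in $EwE$. Hence $\Theta$ is contained in the $*$-product of $r^2$ copies of $E*V^\bullet*E$. This gives $\Theta\preceq V^\bullet$, and so $CE\preceq V^\bullet$.
\par In general let $J$ be the radical of $B$, with $J^s=0$. By Wedderburn's principal theorem $B=B'\oplus J$ for a semisimple subalgebra $B'$. Let $W\subset B'$ and $D\subset J$ be the two projections of $V$. A product with $s$ or more factors from $D$ is zero. So the inclusions $V\subset W+D$ and $W\subset V+D$ give
$$V^\bullet\preceq\sum_{j<s}W^\bullet*(D*W^\bullet)^{*j},\qquad W^\bullet\preceq\sum_{j<s}V^\bullet*(D*V^\bullet)^{*j}\preceq V^\bullet .$$
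Consequently
\begin{equation}\label{chains}
V^\bullet\sim\sum_{j<s}W^\bullet*(D*W^\bullet)^{*j}.
\end{equation}
The space $W$ generates $B'$ over $K$. If the $e_i$ are the primitive central idempotents of $B'$, it follows that $W^\bullet\sim\sum_ie_iW^\bullet$. By the first case, $e_iW^\bullet\sim C^iE_i$ for a filtration $C^i$ in $K$ and a small subspace $E_i$. We substitute this in (\ref{chains}) and expand. A $*$-product of filtrations in $K$ is again a filtration, so $V^\bullet\sim\sum L^\alpha b_\alpha$ for some filtrations $L^\alpha$.
\par It remains to show that a filtration $L$ which is not negligible is equivalent to a birational one. The field $K$ is finite over $k(L)$, so it is the fraction field of a module-finite extension of the ring $\bigcup L_n$. Let $H\ni1$ be a small subspace which generates this extension as a module. Then $H^2\subset L_cH$ for some $c\geq1$. Put $L_j=0$ for $j<0$. The spaces $L'_n=L_n+L_{n-c}H$ form a birational filtration, and $L'\sim L$.
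\end{proof}

From now on $k$ is again any field of characteristic zero.

\begin{theorem}\label{matrices}
Suppose that $\pi\colon U\to U'$ is a linear map of finite dimensional $K$-vector spaces and $V\subset\End_K(U)$ is a small subspace containing $1$. Then there is a small subspace $U_0\subset U$ such that for every small subspace $U_1\supset U_0$,
$$\lim_{n\to\infty}\frac{\dim\pi(V^nU_1)}{n^d}$$
exists and is finite.
\end{theorem}
\begin{proof}
We may replace $K$ by a purely transcendental subfield of finite index. We may then tensor everything with the algebraic closure $\bar k$, since $k(z_1,\ldots,z_d)\otimes_k\bar k$ is a field and every finite dimensional $\bar k$-subspace of $U\otimes_k\bar k$ lies in one which is defined over $k$.
\par We may also extend scalars from $K$ to a finite extension $K'$. Indeed, if $\Omega$ is the $k$-span of a $K$-basis of $K'$, then $U\otimes_KK'=U\otimes_k\Omega$. Every small subspace of this space lies in one of the form $U_1\otimes_k\Omega$, and passing from $U_1$ to $U_1\otimes_k\Omega$ multiplies the dimensions in question by $[K':K]$.
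\par So we can assume that Proposition \ref{structure} applies to the $K$-algebra generated by $V$. Let $F_n=\sum_\alpha L_n^\alpha b_\alpha$, and choose $H\ni1$ and $c$ with $V^n\subset HF_{n+c}$ and $F_n\subset HV^{n+c}$ for all $n$. Let $U_*$ be the $k$-span of a $K$-basis of $U$, and let $h(n)=\dim\pi(F_nU_*)$. The negligible filtrations contribute $O(n^{d-1})$ to $h(n)$, so $h(n)/n^d$ converges by Theorem \ref{sums}.
\par Put $U_0=HU_*$. If $U_1\supset U_0$ is small, then $U_1\subset H'U_*$ for a small subspace $H'\subset K$ containing $1$. Therefore
$$F_nU_*\subset V^{n+c}U_1\subset HH'F_{n+2c}U_* .$$
By Lemma \ref{thick}, $h(n)\leq\dim\pi(V^{n+c}U_1)\leq h(n+2c)+o(n^d)$, and the theorem follows.
\end{proof}

To apply Theorem \ref{matrices} to an Artinian algebra $Q$ with radical $N$, we would like to lift a central subfield of $Q/N$ to $Q$. This is impossible in general, since lifts of its generators need not commute. The next lemma removes the obstruction by adding variables, in the manner of Fedosov's construction \cite{Fe}. Let $\mathcal{D}$ be the Weyl algebra of differential operators on $k[\xi]=k[\xi_1,\ldots,\xi_d]$, generated by the $\xi_i$ and $\partial_i=\partial/\partial\xi_i$.

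\begin{lemma}\label{lift}
Suppose that $Q$ is an Artinian $k$-algebra with radical $N$, and that $Q/N$ is finite dimensional over a central subfield $K=k(z_1,\ldots,z_d)$ of transcendence degree $d\geq1$. Then there are pairwise commuting elements $X_1,\ldots,X_d\in Q\otimes_k\mathcal{D}$ such that $X_i\equiv z_i+\xi_i$ modulo $N\otimes\mathcal{D}$.
\end{lemma}
\begin{proof}
Any lifts $X_i$ of the $z_i+\xi_i$ commute modulo $N\otimes\mathcal{D}$. Suppose that they commute modulo $N^j\otimes\mathcal{D}$ for some $j\geq1$, and let $I=N^j/N^{j+1}$. On $I\otimes\mathcal{D}$ the commutator with $X_i$ is the operator $\delta_i=a_i+b_i$, where $a_i=[z_i,-]$ acts on $I$ and $b_i=[\xi_i,-]$ acts on $\mathcal{D}$. All these operators commute.
\par By the Jacobi identity, the classes $\omega_{il}$ of the $[X_i,X_l]$ form a $2$-cocycle in the Koszul cochain complex of $\delta_1,\ldots,\delta_d$ on $I\otimes\mathcal{D}$. If $\omega_{il}=\delta_i\eta_l-\delta_l\eta_i$, then subtracting lifts of the $\eta_i$ from the $X_i$ gives elements which commute modulo $N^{j+1}\otimes\mathcal{D}$. As $N$ is nilpotent, it is enough to show that this complex is exact in positive degrees.
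\par The left $K$-vector space $I$ is finite dimensional and the $a_i$ are $K$-linear. By Fitting's lemma, $I$ is a direct sum of subspaces, stable under all the $a_i$, on each of which every $a_i$ is invertible or nilpotent. We treat these subspaces separately. If some $a_i$ is invertible, then so is $\delta_i$, because $b_i$ is locally nilpotent. In this case the complex is exact.
\par Suppose that all $a_i$ are nilpotent. Let $r_i$ be right multiplication by $\partial_i$ on $\mathcal{D}$. Then $\sigma=\sum a_ir_i$ is nilpotent and $[\sigma,b_i]=a_i$, so $e^\sigma b_ie^{-\sigma}=\delta_i$. Our complex is therefore isomorphic to the Koszul complex of the $b_i$. In the basis $\xi^\beta\partial^\gamma$ of $\mathcal{D}$, the operator $-b_i$ is differentiation with respect to the symbol $\partial_i$. So the complex is a direct sum of polynomial de Rham complexes, and these are exact in positive degrees.
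\end{proof}

\begin{theorem}\label{artinian}
Let $Q$ and $d$ be as in Lemma \ref{lift}. Let $V\subset Q$ be a small subspace containing $1$. Suppose that for every small subspace $E\subset Q$ there are a unit $\gamma\in Q$ and an integer $l$ with $\gamma E\subset V^l$. Then for every small subspace $M_0$ of a left $Q$-module $M$,
$$\lim_{n\to\infty}\frac{\dim V^nM_0}{n^d}$$
exists and is finite.
\end{theorem}
\begin{proof}
Let $N^s=0$, let the $X_i$ be as in Lemma \ref{lift}, and let $c\geq1$ bound the orders of the differential operators which occur in them. The $X_i$ act on $Q\otimes_kk[\xi]$ from the left, and they commute with right multiplication by $Q$. Let $\fn=(\xi_1,\ldots,\xi_d)$. For an integer $e>cs$ define
$$Y=\sum_{j=0}^{s-1}N^j\otimes\fn^{e-cj},\qquad P=(Q\otimes k[\xi])/Y .$$
Each $X_i$ is the sum of $\xi_i$, an element of $Q$, and an element of $N\otimes\mathcal{D}$ of order at most $c$. Hence $X_iY\subset Y$.
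\par The images in $P$ of the subspaces $N^j\otimes\fn^a+N^{j+1}\otimes k[\xi]$ form a finite filtration which is stable under the $X_i$. Its factors are the spaces
$$(N^j/N^{j+1})\otimes(\fn^a/\fn^{a+1}),\qquad 0\leq j<s,\quad0\leq a<e-cj,$$
and $X_i$ acts on them as left multiplication by $z_i$. So every nonzero polynomial in the $X_i$ acts bijectively on $P$. Letting $z_i$ act as $X_i$, we make $P$ into a $(K,Q)$-bimodule of finite dimension over $K$.
\par Let $U=P\otimes_kM_0$, on which $V$ acts $K$-linearly by right multiplication on $P$. Let $\pi$ be the natural $K$-linear map from $U$ onto its image in
$$P\otimes_QM=(M\otimes k[\xi])\Big/\sum_{j<s}N^jM\otimes\fn^{e-cj}.$$
Let $U_0$ be given by Theorem \ref{matrices}, and let $\Pi_e$ be the space of polynomials in $\xi$ of degree less than $e$. There is a small subspace $E\subset Q$ containing $1$ such that the image $U_1$ of $E\otimes\Pi_e\otimes M_0$ in $U$ contains $U_0$. So $\dim\pi(V^nU_1)/n^d$ has a finite limit $\lambda_e$.
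\par The space $\pi(V^nU_1)$ is the image of $EV^nM_0\otimes\Pi_e$ in $P\otimes_QM$. The module $P\otimes_QM$ maps onto $M\otimes(k[\xi]/\fn^{e-cs})$. Also, if $\gamma E\subset V^l$ for a unit $\gamma$, then $\dim EV^nM_0\leq\dim V^{n+l}M_0$. Therefore
$$\dim\Pi_{e-cs}\cdot\dim V^nM_0\leq\dim\pi(V^nU_1)\leq\dim\Pi_e\cdot\dim V^{n+l}M_0 .$$
Dividing by $n^d$, we obtain
$$\dim\Pi_{e-cs}\cdot\limsup_n\frac{\dim V^nM_0}{n^d}\leq\lambda_e\leq\dim\Pi_e\cdot\liminf_n\frac{\dim V^nM_0}{n^d}.$$
The numbers $c$ and $s$ do not depend on $e$, so $\dim\Pi_e/\dim\Pi_{e-cs}\to1$ as $e\to\infty$. This proves the theorem.
\end{proof}

\begin{lemma}\label{blocks}
Suppose that an affine PI algebra $A$ has a two-sided Artinian classical quotient ring $Q$. Then $Q$ is a finite product $\prod_{r\geq0}Q_r$, where the centers of all simple quotients of $Q_r$ have transcendence degree $r$. The algebra $Q_0$ is finite dimensional. If $r\geq1$ and $Q_r\neq0$, then $Q_r$ and the image in it of any frame of $A$ satisfy the hypotheses of Theorem \ref{artinian} with $d=r$.
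\end{lemma}
\begin{proof}
Let $N$ be the radical of $Q$. The simple factors of $Q/N$ are the quotient rings of $A$ modulo its minimal primes. By Theorem \ref{rings}(i) they are finite dimensional over their centers $K_i$, which are finitely generated fields. Let $e_i\in Q/N$ be the corresponding idempotents.
\par If the bimodule $e_i(N/N^2)e_j$ is nonzero, it is finite dimensional over both $K_i$ and $K_j$. Then $K_i\otimes_kK_j$ has a residue field which is finite over both, so $K_i$ and $K_j$ have the same transcendence degree. Within an indecomposable ring factor of $Q$, any two indices are joined by a chain of such bimodules. This gives the decomposition, and shows that $Q_0$ is finite dimensional.
\par Choosing a transcendence basis of each $K_i$ that belongs to $Q_r$, we embed $k(z_1,\ldots,z_r)$ diagonally in the center of $Q_r$ modulo its radical. The condition on the frame holds because finitely many elements of $Q$ have a common left denominator.
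\end{proof}

\begin{theorem}\label{main}
Suppose that $k$ has characteristic zero, $A$ is an affine Noetherian PI $k$-algebra, $V$ is a frame of $A$ and $M\neq0$ is a left $A$-module generated by a finite dimensional subspace $M_0$. Let $d=\Kd M$. Then
$$\lim_{n\to\infty}\frac{d!}{n^d}\dim V^nM_0$$
exists and is positive and finite. In particular $d=\GK M$ and the limit is $e_V(M)$.
\end{theorem}
\begin{proof}
We use induction on $d$, which is finite by Theorem \ref{rings}(i). We may assume that $M$ is faithful. Then $A$ embeds in $M^t$ for some $t$ by Theorem \ref{rings}(ii), so $\Kd A=d$. If $d=0$, then $A$ is finite dimensional and the assertion is clear. Let $d\geq1$.
\par Let $I$ be the largest left ideal of $A$ of Krull dimension less than $d$. It is a two-sided ideal, and every nonzero left ideal of $\bar A=A/I$ has Krull dimension $d$. By Theorem \ref{rings}(iv), $\bar A$ has an Artinian quotient ring $Q$. Write $Q=\prod Q_r$ as in Lemma \ref{blocks}. By Theorem \ref{rings}(i), $Q_r=0$ for $r>d$. For $r<d$, the ideal $\bar A\cap Q_r$ is annihilated by a product of primes $\mathfrak{p}$ with $\Kd\bar A/\mathfrak{p}=r$. So this ideal is zero, and hence $Q_r=0$. Thus $Q=Q_d$.
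\par Let $M'$ be the kernel of the map $M\to Q\otimes_AM$. Theorem \ref{artinian}, applied to the image of $M_0$, shows that
\begin{equation}\label{generic}
\lim_{n\to\infty}\frac{\dim V^nM_0-\dim(V^nM_0\cap M')}{n^d}
\end{equation}
exists and is finite. The module $IM$ is a finite sum of homomorphic images of $I$. The module $M'/IM$ is a finite sum of homomorphic images of modules $\bar A/\bar A\gamma$ with $\gamma$ regular, and these have Krull dimension less than $d$. So $\Kd M'<d$.
\par Choose a submodule $M''$ of $M$ which is maximal subject to $M'\cap M''=0$. Then $M'$ embeds in $M/M''$ as an essential submodule, and $\Kd M/M''<d$ by Theorem \ref{rings}(iii). The space $V^nM_0\cap M'$ embeds in the image of $V^nM_0$ in $M/M''$. By induction its dimension is $O(n^{d-1})$. So (\ref{generic}) shows that $\dim V^nM_0/n^d$ has a finite limit.
\par Finally, the embedding of $A$ in $M^t$ gives $\dim V^n\leq t\dim V^{n+c}M_0$ for some $c$. The algebra $A$ has a prime quotient of Krull dimension $d$, and by Theorem \ref{rings}(i) the center of this quotient contains a polynomial ring in $d$ variables. Hence $\liminf\dim V^n/n^d>0$, and the limit is positive.
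\end{proof}

\section{Applications}
Corollary \ref{cor1} is the case $M=A$ of Theorem \ref{main}. It is the analogue of Pansu's theorem \cite{Pa} for Noetherian PI algebras.
\begin{corollary}\label{cor1}
Let $A\neq0$ be an affine Noetherian PI algebra over a field of characteristic zero, for instance an affine algebra which is a finite module over its center. Then for every frame $V$ there is a constant $c>0$ such that $\dim V^n\sim c\,n^{\GK A}$.
\end{corollary}
The Noetherian hypothesis can be exchanged for the existence of an Artinian quotient ring.
\begin{corollary}\label{cor2}
The conclusion of Corollary \ref{cor1} holds for every nonzero affine PI algebra in characteristic zero which has a two-sided Artinian classical quotient ring.
\end{corollary}
\begin{proof}
In Lemma \ref{blocks}, let $d$ be the largest integer with $Q_d\neq0$. We may assume that $d\geq1$. By Theorem \ref{artinian}, the image of $V^n$ in $Q_r$ has dimension $O(n^r)$ for each $r$, and its image in $Q_d$ has dimension $cn^d+o(n^d)$. So $\dim V^n=cn^d+o(n^d)$. We have $c>0$ because a prime quotient of $A$ contains a polynomial ring in $d$ variables.
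\end{proof}

We conclude with two examples, which come from one construction. Let $k$ be any field and let $S=\bigoplus S_i$ be a standard graded commutative domain over $k$. Fix $0\neq x\in S_1$ and subspaces $J_1,\ldots,J_a\subset S_1$. In the ring $Z=S[x^{-1}]$ put
$$W_0=x^{-3}(S_2+S_3+S_4),\qquad W_\alpha=W_0+x^{-3}J_\alpha\quad(1\leq\alpha\leq a).$$
The space $W_0$ contains $1$, $x^{-1}$ and $S_1$, so it generates $Z$. Let $A$ be the incidence algebra over $Z$ of the poset with a least element $0$, a greatest element $\infty$, and pairwise incomparable elements $1,\ldots,a$. It is a finite free module over the central subring $Z$, with a basis of matrix units $e_{ij}$. So $A$ is a Noetherian PI algebra whose Gelfand--Kirillov dimension is the Krull dimension of $S$. The subspace
$$V=W_0e_{00}+W_0e_{\infty\infty}+\sum_{\alpha=1}^a\left(W_\alpha e_{\alpha\alpha}+ke_{0\alpha}+ke_{\alpha\infty}\right)$$
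is a frame of $A$, and its powers are the direct sums of their matrix entries. The $(0,\infty)$ entry of $V^{n+2}$ is $\sum_{\alpha=1}^aW_\alpha^n$. Every other entry is a power of one of $W_0,\ldots,W_a$, and its dimension is eventually a polynomial in $n$.
\par Expanding $(J_\alpha+S_2+S_3+S_4)^n$ and using $J_\alpha\subset S_1$, we find
$$x^{3n}W_\alpha^n=\bigoplus_{j=1}^nJ_\alpha^jS_{2n-2j}\ \oplus\bigoplus_{i=2n}^{4n}S_i ,$$
where the $j$-th summand lies in $S_{2n-j}$. Hence there is a polynomial $\varphi$ with rational coefficients such that for large $n$,
\begin{equation}\label{formula}
\dim V^{n+2}=\varphi(n)+\sum_{j=1}^n\dim\Big(\sum_{\alpha=1}^aJ_\alpha^jS_{2n-2j}\Big).
\end{equation}
The first example uses the round nef cone of an abelian surface, as in the work of Cutkosky and Srinivas \cite{CS}.

\begin{proposition}\label{irrational}
There exist an affine $\mathbb{C}$-algebra $A$ of Gelfand--Kirillov dimension $3$, finite over its center, and a frame $V$ such that $e_V(A)$ is irrational. The series $\sum(\dim V^n)t^n$ is not a rational function.
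\end{proposition}
\begin{proof}
Let $Y$ be the product of an elliptic curve with itself, with fibres $F_1,F_2$ and diagonal $\Gamma$. Let $D=m(F_1+F_2)$ and $D'=m(F_1+\Gamma)$. These divisors are ample, with $D^2=D'^2=2m^2$ and $D\cdot D'=3m^2$. Take $m$ so large that $D$ and $D'$ are very ample and the ring $\bigoplus_{i,j\geq0}H^0(iD+jD')$ is generated by $H^0(D)$ and $H^0(D')$. This is possible by Fujita vanishing for the ideal of the diagonal in $Y\times Y$.
\par Let $S=\bigoplus_iH^0(i(D+D'))$. Choose $f_1,f_2\in H^0(D)$ whose divisors have no common component, and put $J_\alpha=f_\alpha H^0(D')$ for $\alpha=1,2$. For $1\leq j\leq n$ we have
$$J_\alpha^jS_{2n-2j}=f_\alpha^j\,H^0\big((2n-2j)D+(2n-j)D'\big).$$
By Riemann--Roch its dimension is a polynomial in $n$ and $j$ with rational coefficients. The intersection of these two spaces is $(f_1f_2)^jH^0(G)$, where $G=(2n-3j)D+(2n-j)D'$. With $\tau=j/n$,
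$$\tfrac12G^2=m^2n^2(19\tau^2-40\tau+20),\qquad G\cdot(D+D')=20m^2n(1-\tau).$$
The only root of the quadratic in $[0,1]$ is $\theta=(20-2\sqrt5)/19$. For $\tau<\theta$ the divisor $G$ is ample and $h^0(G)=\frac12G^2$. For $\tau>\theta$ we have $G^2<0$, and $h^0(G)=0$ because effective divisors on an abelian surface are nef. By (\ref{formula}), $\lim\dim V^n/n^3$ is a rational number minus
$$m^2\int_0^\theta(19\tau^2-40\tau+20)\,d\tau=m^2\,\frac{6800+80\sqrt5}{1083}.$$
So it is irrational. An integer sequence of polynomial growth with a rational generating function is eventually a quasi-polynomial with rational coefficients. This gives the last assertion.
\end{proof}

The second example rests on the behavior of the ideals $(x^j,y^j,(x+y)^j)$ in characteristic $p$, studied by Han and Monsky \cite{HM}. We prove the special case that we need.

\begin{proposition}\label{charp}
Over every field $k$ of characteristic $p>0$ there exist an affine algebra $A$ of Gelfand--Kirillov dimension $2$, finite over its center, and a frame $V$ such that $\dim V^n/n^2$ does not converge.
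\end{proposition}
\begin{proof}
Let $S=k[x,y]$, and let $J_1,J_2,J_3$ be spanned by $x$, $y$ and $x+y$. Put $I_j=(x^j,y^j,(x+y)^j)$. By (\ref{formula}) it is enough to show that $\ell(n)/n^2$ does not converge, where
$$\ell(n)=\sum_{j=1}^n\dim(S/I_j)_{2n-j}.$$
Let $\mathcal{E}_j$ be the kernel of the surjection $\mathcal{O}(-j)^3\to\mathcal{O}$ on $\mathbb{P}^1$ given by the generators of $I_j$. Then $(S/I_j)_i\cong H^1(\mathcal{E}_j(i))$ for $i\geq j$.
\par Let $q$ be a large power of $p$ and let $2q/3\leq j\leq q$. The relation $x^q+y^q=(x+y)^q$ gives a nowhere vanishing section of $\mathcal{E}_j(q)$. So $\mathcal{E}_j$ is an extension of $\mathcal{O}(q-3j)$ by $\mathcal{O}(-q)$, and it splits because $H^1(\mathcal{O}(3j-2q))=0$. Writing $t_+=\max(t,0)$, we get
$$\dim(S/I_j)_i=(q-i-1)_++(3j-q-i-1)_+\qquad(i\geq j).$$
Let $j_0=\lceil2q/3\rceil$. For $j<j_0$ we have $I_j\supset I_{j_0}$, so $(S/I_j)_i=0$ for $i\geq q+1$. It follows that for $5q/6+1\leq n\leq q$,
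\begin{align*}
\ell(n)&=\sum_{j=j_0}^n\Big((q+j-2n-1)_++(4j-q-2n-1)_+\Big)\\
&=\frac{(q-n)^2}{2}+\frac{(2n-q)^2}{8}+O(q).
\end{align*}
Thus $\ell(n)/n^2$ tends to $1/8$ along $n=q$, and to $1/10$ along $n=\lceil5q/6\rceil+1$.
\end{proof}

\end{document}
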